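\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Symmetric powers of cubic exponential sums:\\
a short proof of Haessig's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Haessig's theorem on the $L$-function of the
$k$-th symmetric power of the family of exponential sums of
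$x^3+\lambda x$. Two elementary character sums determine enough of the
monodromy at infinity to yield the degree, the trivial factor and the
functional equation. The Newton polygon is bounded by showing that the
$L$-function divides a Fredholm determinant on a space of power series in
one variable, so that the $p$-adic cohomology of the symmetric power need
not be computed. The bound obtained is the stronger one predicted by
Haessig, and it holds for all $k<p$, odd or even. We also correct a sign in
one case of the trivial factor.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

%%% --------------------------------------------------------------------
\section{Introduction}

Symmetric power $L$-functions of exponential sums were studied for the
Kloosterman family by Robba \cite{Robba}, with $p$-adic methods, and by Fu
and Wan \cite{FuWan}, with $\ell$-adic ones. Haessig \cite{Haessig} carried
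Robba's approach over to the cubic family $x^3+\lambda x$. The purpose of
this paper is to prove his main theorem more simply.

Let $p\geq5$ be prime, let $\zeta\in\bb C_p$ be a primitive $p$-th root of
unity, and normalize $\ord p=1$. For $q=p^s$ and $\lambda\in\bb F_q$ put
\[
S(\lambda,q):=\sum_{x\in\bb F_q}\zeta^{\Tr_{\bb F_q/\bb F_p}(x^3+\lambda x)}.
\]
When $\bb F_q=\bb F_p(\lambda)$, one has the classical factorization
\[
L(\lambda,T):=\exp\sum_{m\geq1}S(\lambda,q^m)\frac{T^m}{m}
=(1-\pi_1(\lambda)T)(1-\pi_2(\lambda)T).
\]
We are concerned with the following product over the closed points of
$\bb A^1/\bb F_p$:
\[
M_k(T):=\prod_{\lambda\in|\bb A^1|}\ \prod_{i=0}^k
\bigl(1-\pi_1(\lambda)^i\pi_2(\lambda)^{k-i}T^{\deg\lambda}\bigr)^{-1}.
\]
Set $\varepsilon:=(-1)^{(p-1)/2}$. For even $k$, let $J_k$ be the set of
integers $r$ with $0\leq r\leq k/(2p)$, where $r=0$ is omitted unless
$4\mid k$, and define
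\[
N_k(T):=\prod_{r\in J_k}\bigl(1-\varepsilon^rp^{k/2}T\bigr).
\]
For odd $k$ put $N_k(T):=1$.

\begin{theorem}\label{T:main}
Let $k\geq1$.
\begin{enumerate}
\item $M_k(T)$ is a rational function. Its coefficients are algebraic
integers in the subfield of $\bb Q(\zeta)$ of degree $\gcd(3,p-1)$ over
$\bb Q$.
\item If $k$ is odd, then $M_k(T)$ is a polynomial, and for some $c\neq0$
\begin{equation}\label{E:FE}
M_k(T)=c\,T^{\deg M_k}M_k\bigl(p^{-(k+1)}T^{-1}\bigr).
\end{equation}
If in addition $k<p$, then $\deg M_k=(k+1)/2$.
\item If $k$ is even, then $M_k(T)=N_k(T)\widetilde M_k(T)/Q_k(T)$ for
polynomials $\widetilde M_k$ and $Q_k$ with constant term $1$. Here
$\widetilde M_k$ satisfies \eqref{E:FE} and has degree at most $k/2$, and
$Q_k=1$ when $k<2p$.
\item If $k<p$, then the coefficients of $M_k(T)=\sum c_mT^m$ satisfy
\[
\ord c_m\geq\tfrac13\bigl(m^2+(k+1)m\bigr).
\]
\end{enumerate}
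\end{theorem}

In \cite[Theorem 1.1]{Haessig} the degree bound in (3) is $k$, and (4) is
proved for odd $k$ with the extra factor $(p-1)^2/p^2$. The bound (4) is
predicted there for both parities. For odd $k$ it is Theorem 3 of the
preprint \cite{HRLpre} of Haessig and Rojas-Le\'on, and its slopes
$(k+2m)/3$ are the Hodge slopes found by Sabbah and Yu \cite{SabbahYu}. For
even $k$ it appears to be new. The factor $N_k$ is given in \cite{Haessig}
by six formulas. Five agree with ours, and in the sixth two exponents should
be interchanged. Remark \ref{R:compare} explains this and also deduces the
statement exactly as printed.

The closest earlier work is \cite{HRLpre,HRL}, which treats general
polynomials $f(x)+\lambda x$. Its $\ell$-adic part rests on the Abbes--Saito
formula for the local Fourier transform \cite{AbbesSaito} and on Katz's
determination of the global monodromy group \cite{KatzMono}. For the cubic
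family it gives the factorization when $p\geq7$, and the trivial factor
after an extension of the ground field. Its $p$-adic part, like
\cite{Haessig}, estimates Frobenius on the cohomology of the symmetric
power.

We keep the division into an $\ell$-adic and a $p$-adic part, and remove the
main computation from each. In \S\ref{S:infinity}, the identities
$\pi_1(\lambda)\pi_2(\lambda)=p^{\deg\lambda}$ and $M_1(T)=1-pT$ force the
decomposition group at infinity to act through three simple matrices. This
replaces the asymptotic solutions of \cite{Haessig} and the local Fourier
transform of \cite{HRL}. Parts (1)--(3) follow in \S\ref{S:FE} by the usual
formalism, as in \cite{FuWan,HRL}, with no use of weights or of the
determination of the global monodromy group.

In \S\ref{S:Dwork} we construct the connection and Frobenius matrices of the
family. The method is Dwork's \cite{Dwork}. The use of the Artin--Hasse
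series together with lifting from the residue field follows Adolphson and
Sperber \cite{AS}; see \cite{HS} for its application to symmetric powers. We
need only the reduction of the connection matrix and a bound on one column
of the Frobenius matrix. In \S\ref{S:NP} we show that $M_k(T)$ divides the
Fredholm determinant of an operator on the multiples of a single vector
$v^k$, and (4) is read off from that determinant. Reduction to the multiples
of one vector was used in \cite{HaessigKl} for the infinite symmetric powers
of the Kloosterman family. Since we ask only for divisibility, we need
neither the kernel nor the cokernel of the connection. This is why the
effective decomposition theory of \cite{Haessig} disappears, and with it the
restriction on the parity of $k$.

Only general theorems are quoted, and they are recalled at the beginning of
\S\ref{S:infinity} and in \S\ref{SS:prelim}. No result of
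\cite{Haessig,HRLpre,HRL} is used in the proof.

%%% --------------------------------------------------------------------
\section{Monodromy at Infinity}\label{S:infinity}

Fix a prime $\ell\neq p$, an embedding of $\overline{\bb Q}$ in
$\overline{\bb Q}_\ell$, and a square root of $p$. We identify a lisse
$\overline{\bb Q}_\ell$-sheaf $W$ on $\bb A^1/\bb F_p$ with a representation
of the fundamental group. Let $G\supset I\supset P$ be the Galois, inertia
and wild inertia groups of $K:=\bb F_p((1/\lambda))$. The Swan conductor
$\Sw$ of a representation of $I$ is the sum of its breaks, and is an integer
\cite[Ch.~1]{KatzGKM}. Cohomology is taken over $\overline{\bb F}_p$, and
$\Frob$ is the geometric Frobenius. We use the following facts.

\begin{itemize}
\item[(A)] \emph{Trace formula and Euler characteristic}
\cite[Ch.~2]{KatzGKM}. The $L$-function of a constructible sheaf on a curve
is $\prod_i\det(1-T\Frob\mid H^i_c)^{(-1)^{i+1}}$. For $W$ lisse on
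$\bb A^1$, its degree (numerator minus denominator) is $\Sw W-\dim W$.
\item[(B)] \emph{Poincar\'e duality} \cite[2.12]{WeilI}. With
$j:\bb A^1\hookrightarrow\bb P^1$, the spaces $H^i(\bb P^1,j_*W)$ and
$H^{2-i}(\bb P^1,j_*W^\vee)$ are perfectly paired into
$\overline{\bb Q}_\ell(-1)$.
\item[(C)] \emph{Local class field theory} \cite[Ch.~XV, \S2]{SerreLF}. For
a local field $E$ with maximal ideal $\mathfrak m$ and for $n\geq1$, the
reciprocity map sends $1+\mathfrak m^n$ onto the $n$-th upper ramification
group of $\mathrm{Gal}(E^{\mathrm{ab}}/E)$.
\end{itemize}

Since $p\nmid3$, the groups $H^1_c$ of the Artin--Schreier sheaves of
$x^3+\lambda x$ form a lisse sheaf of rank two on the $\lambda$-line, with
Frobenius eigenvalues $\pi_1(\lambda),\pi_2(\lambda)$ at $\lambda$
\cite[3.7.2--3.7.3]{WeilII}. Let $V$ be its twist with eigenvalues
$\pi_i(\lambda)p^{-(\deg\lambda)/2}$. Then
\[
M_k(T)=L(\bb A^1,\Sym^kV,p^{k/2}T).
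\]

\begin{lemma}\label{L:two}
$\det V=1$ and $\Sw V=3$.
\end{lemma}

\begin{proof}
Let $\bb F_q=\bb F_p(\lambda)$. By the Euler product, the coefficient of
$T^2$ in $L(\lambda,T)$ is a sum over the monic quadratics $x^2-bx+c$. The
cubes of the two roots add up to $b^3-3bc$, so
\[
\pi_1(\lambda)\pi_2(\lambda)
=\sum_{b,c\in\bb F_q}\zeta^{\Tr(b^3-3bc+\lambda b)}=q.
\]
Hence $\det V=1$ by Chebotarev's theorem. Next,
$\sum_{\lambda\in\bb F_q}S(\lambda,q)=q$ for every $q$, since only $x=0$
contributes. Thus $M_1(T)=1-pT$, and (A) gives $\Sw V-2=1$.
\end{proof}

\begin{theorem}\label{T:local}
There is a basis $e,f$ of $V$ with the following properties.
\begin{enumerate}
\item[(a)] $P$ acts by $\diag(\eta,\eta^{-1})$, where $\eta$ has order $p$
and break $3/2$.
\item[(b)] A lift $\tau\in I$ of a topological generator of $I/P$ acts by
$e\mapsto f$, $f\mapsto-e$.
\item[(c)] An arithmetic Frobenius element $\sigma\in G$ acts by
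$\diag(z,z^{-1})$, where $z^{2p}=\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $P$ acts through a finite $p$-group, whose irreducible
representations have $p$-power dimension. As $\det V=1$, we get
$V|_P=\eta\oplus\eta^{-1}$. The two characters have the same kernel, hence
the same break, which must be $3/2$. In particular $\eta\neq1$, and
$\eta\neq\eta^{-1}$ because its order is odd. Since $P$ is normal, $G$
permutes the two eigenlines. They are not stable under $I$, because $3/2$ is
not an integer. So $\tau$ interchanges them. Take $e\neq0$ in the first and
put $f:=\tau e$. Then $\det\tau=1$ gives (b).

The stabilizer of the first line is the Galois group of a ramified quadratic
extension $E/K$, and it acts on that line by a character $\chi$ extending
$\eta$. Breaks are doubled in passing from $K$ to $E$, so $\chi$ has break
$3$. By (C), as a character of $E^\times$ it is trivial on
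$1+\mathfrak m^4$, and $\eta(P)=\chi(1+\mathfrak m)$. But $E$ has
characteristic $p\geq5$, so the $p$-th power of any element of
$1+\mathfrak m$ lies in $1+\mathfrak m^4$. Thus $\eta^p=1$, which proves
(a).

As $E/K$ is totally ramified, we may choose $\sigma$ to fix $E$. Then
$\sigma=\diag(z,z^{-1})$ for some $z$, and
$\sigma\tau\sigma^{-1}\tau^{-1}=\diag(z^2,z^{-2})$. On the other hand,
$\sigma$ acts on $I/P$ by the $p$-th power, so this commutator lies in
$\tau^{p-1}P$. Since $\tau^2=-1$ on $V$, we obtain
$z^2\in\varepsilon\,\eta(P)$, which proves (c).
\end{proof}

\head{Symmetric Powers.} Let $t_k$ be the number of integers
$0\leq i\leq k$ with $p\mid k-2i$.

\begin{corollary}\label{C:sym}
We have $\deg M_k=(k+1-3t_k)/2$ and
\[
\det\bigl(1-p^{k/2}T\Frob\mid(\Sym^kV)^I\bigr)=N_k(T).
\]
\end{corollary}

\begin{proof}
The group $P$ acts on $e^{k-i}f^i$ by $\eta^{k-2i}$. This character is
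trivial if $p\mid k-2i$, and otherwise has the same kernel as $\eta$. So
$\Sw\Sym^kV=\frac32(k+1-t_k)$, and (A) gives the degree.

If $k$ is odd, then $\tau^2$ acts by $-1$ and there are no invariants. If
$k$ is even, the $P$-invariants have the basis
$u_r:=e^{k/2+pr}f^{k/2-pr}$, $|r|\leq k/(2p)$, and
$\tau u_r=(-1)^{k/2-r}u_{-r}$. Hence the vectors $u_r+\tau u_r$ with
$r\in J_k$ are a basis of the $I$-invariants. Finally, $\sigma^{-1}$
multiplies both $u_r$ and $u_{-r}$ by $\varepsilon^r$.
\end{proof}

%%% --------------------------------------------------------------------
\section{Rationality and Functional Equation}\label{S:FE}

In this section we prove parts (1)--(3) of Theorem \ref{T:main}. Put
\[
Z_i(T):=\det\bigl(1-p^{k/2}T\Frob\mid H^i(\bb P^1,j_*\Sym^kV)\bigr).
\]
The stalk of $j_*\Sym^kV$ at infinity is $(\Sym^kV)^I$. So (A) on $\bb P^1$
and Corollary \ref{C:sym} give
\[
M_k=N_k\widetilde M_k/Q_k,\qquad\text{where}\quad
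\widetilde M_k:=Z_1,\quad Q_k:=Z_0Z_2.
\]
Since $\det V=1$, the sheaf $\Sym^kV$ is self-dual. By (B), the map
$\omega\mapsto p^{k+1}/\omega$ carries the reciprocal roots of $Z_i$ to
those of $Z_{2-i}$, with multiplicities. For $i=1$ this is the functional
equation \eqref{E:FE} for $\widetilde M_k$. Moreover, $H^0$ is the space of
invariants of the geometric fundamental group, which lies in $(\Sym^kV)^I$.
Therefore
\begin{equation}\label{E:h0}
\deg Z_2=\deg Z_0\leq\deg N_k\leq t_k.
\end{equation}

\head{Odd $k$.} Here $N_k=1$, so $Q_k=1$ and $M_k=\widetilde M_k$. If $k<p$
then $t_k=0$, and the degree is $(k+1)/2$. This proves (2).

\head{Even $k$.} Here $t_k\geq1$, so Corollary \ref{C:sym} and \eqref{E:h0}
give
\[
\deg\widetilde M_k=\deg M_k-\deg N_k+2\deg Z_0
\leq\tfrac12(k+1-3t_k)+t_k\leq k/2.
\]
Suppose that $k<2p$ and $H^0\neq0$. Then $H^0$ is spanned by
$u_0=(ef)^{k/2}$. By unique factorization in $\overline{\bb Q}_\ell[e,f]$,
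the geometric fundamental group permutes the lines spanned by $e$ and $f$,
and $\tau$ interchanges them. This gives a connected \'etale double cover of
$\bb A^1$ over $\overline{\bb F}_p$, which does not exist for odd $p$. Hence
$Q_k=1$ for $k<2p$, and (3) is proved.

\head{Field of Definition.} The coefficients of each Euler factor of $M_k$
are integral polynomials in those of $L(\lambda,T)\in\bb Z[\zeta][T]$. For
$c\in\bb F_p^\times$, the automorphism $\zeta\mapsto\zeta^{c^3}$ sends
$S(\lambda,q)$ to $S(c^2\lambda,q)$, so it permutes the Euler factors. The
fixed field of these automorphisms has degree $\gcd(3,p-1)$. If $\mathcal O$
is its ring of integers, then $M_k^{\pm1}\in1+T\mathcal O[[T]]$. We have
seen that $M_k$ is rational, and so it is rational over that field. Both
series $M_k^{\pm1}$ converge on the open unit disk at every finite place, so
the reciprocal zeros and poles are algebraic integers. The reduced numerator
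and denominator thus lie in $1+T\mathcal O[T]$. This proves (1).

\begin{remark}\label{R:compare}
We compare (3) with \cite[Theorem 1.1(3)]{Haessig} in its arXiv version. The
integers $m_k$ and $n_k$ of that statement count the elements and the even
elements of $J_k$. With $U:=p^{k/2}T$, our formula therefore reads
\[
N_k=\begin{cases}
(1-U)^{m_k}&\text{if }p\equiv1\bmod4,\\
(1-U)^{n_k}(1+U)^{m_k-n_k}&\text{if }p\equiv3\bmod4.
\end{cases}
\]
For $p\equiv2\bmod3$ the printed formulas involve the Gauss sum
$g=-\sum\chi(t)\zeta^{\Tr t}$ of a cubic character $\chi$ of
$\bb F_{p^2}^\times$. This character is trivial on $\bb F_p^\times$, and
also on the elements of trace zero, whose squares lie in $\bb F_p^\times$.
In the sum, the coset of $\bb F_p^\times$ of trace zero contributes $p-1$,
and every other coset $t\bb F_p^\times$ contributes $-\chi(t)$. Hence
$g=-p$.

With this value the printed formulas agree with ours, except that for
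$p\equiv7\bmod12$ and $k\equiv2\bmod4$ the exponents $n_k$ and $m_k-n_k$ are
interchanged. This matters only if $m_k$ is odd, in which case $k\geq2p$ and
the printed factor is $N_k':=N_k(1-U)/(1+U)$. The printed statement imposes
no condition on $Q_k$ in that range, so it still follows from (3):
\[
M_k=N_k'\cdot\frac{\widetilde M_k\,(1+U)(1+pU)}{Q_k\,(1-U)(1+pU)},
\]
and the numerator of the fraction satisfies \eqref{E:FE} and has degree at
most $k/2+2\leq k$. However, it cannot hold with denominator $1$. Indeed,
the divisor of $M_k/N_k$ is stable under $T\mapsto p^{-(k+1)}T^{-1}$, while
that of $(1+U)/(1-U)$ is not. So $N_k$ is the correct trivial factor.
\end{remark}

\begin{remark}
In the discussion following his theorem, Haessig takes $Q_k$ to be the
$p$-adic counterpart of $Z_2$ alone, and conjectures that it is $1$. By
results of Katz, $Z_0=Z_2=1$ for $p\geq7$, but this fails for $p=5$ and
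infinitely many $k$; see \cite[\S\S1--2]{HRL}. When it fails, the factor
$Z_0$ must be included in $Q_k$. Its reciprocal roots are $\pm p^{k/2}$, so
$Z_1/Z_0$ does not satisfy \eqref{E:FE}.
\end{remark}

%%% --------------------------------------------------------------------
\section{Dwork Theory on the Affine Line}\label{S:Dwork}

\subsection{Preliminaries}\label{SS:prelim}

Let $\Omega$ be a finite extension of $\bb Q_p$. We write
$\Omega\langle t\rangle$ for the ring of power series in $t$ whose
coefficients tend to $0$, normed by the largest absolute value of a
coefficient, and similarly in several variables. The \emph{reduction} of a
Banach space is $\{|g|\leq1\}/\{|g|<1\}$.

We use Serre's Fredholm theory \cite{SerreCC}. For a completely continuous
endomorphism $\beta$ of a Banach space over $\Omega$, the series
$\det(1-T\beta)=\exp(-\sum_{s\geq1}\Tr(\beta^s)T^s/s)$ is entire. Its $m$-th
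coefficient is $(-1)^m$ times the sum of the principal $m\times m$ minors of
$\beta$ in an orthonormal basis. If a closed subspace is stable under
$\beta$, the determinant is the product of those on the subspace and on the
quotient, and the trace is the corresponding sum.

\begin{lemma}\label{L:lift}
A linear map of norm at most $1$ between Banach spaces over $\Omega$ with
orthonormal bases is an isometric isomorphism if its reduction is bijective.
\end{lemma}

\begin{proof}
Injectivity of the reduction says that norms are preserved. Surjectivity
lifts by successive approximation modulo the powers of a uniformizer.
\end{proof}

\head{Trace Formula.} For a variable $t$ define
\[
\psi_t\Bigl(\sum g_nt^n\Bigr):=\sum g_{pn}t^n,\qquad
C_t\Bigl(\sum g_nt^n\Bigr):=\sum g_{pn+p-1}t^n.
\]
Both operators turn multiplication by $g(t^p)$ into multiplication by
$g(t)$, and
\begin{equation}\label{E:cartier}
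C_t\circ\partial_t=p\,\partial_t\circ\psi_t,\qquad C_t\circ t^{p-1}=\psi_t.
\end{equation}
Let $c\in\Omega$ with $0<|c|<1$. Both operators map
$\Omega\langle ct\rangle$ continuously to $\Omega\langle c^pt\rangle$, and
$C_t$ does so with norm $|c|^{p-1}$. The inclusion of
$\Omega\langle c^pt\rangle$ in $\Omega\langle ct\rangle$ is completely
continuous. Hence, if $\Phi$ is a square matrix over
$\Omega\langle ct\rangle$, then $\psi_t\Phi$ and $C_t\Phi$ are completely
continuous on column vectors over $\Omega\langle c^pt\rangle$. The following
is a form of Dwork's trace formula.

\begin{lemma}\label{L:trace}
For such matrices $\Phi_0,\dots,\Phi_{s-1}$ and $q=p^s$,
\begin{multline*}
q\Tr(\psi_t\Phi_{s-1}\cdots\psi_t\Phi_0)-\Tr(C_t\Phi_{s-1}\cdots C_t\Phi_0)\\
=\sum_{t^q=t}\Tr\bigl(\Phi_{s-1}(t^{q/p})\cdots\Phi_1(t^p)\Phi_0(t)\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\Phi(t)$ be the matrix product on the right, with trace $\sum g_nt^n$.
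The two operators are $\psi_t^s\Phi$ and $C_t^s\Phi$. In the monomial basis
their traces are $\sum_{n\geq0}g_{(q-1)n}$ and $\sum_{n\geq1}g_{(q-1)n}$. So
both sides equal $qg_0+(q-1)\sum_{n\geq1}g_{(q-1)n}$.
\end{proof}

\head{Splitting Function.} By \cite[\S4]{Dwork} (see also \cite[\S1]{AS}),
the series $\sum_{i\geq0}t^{p^i}/p^i$ has a zero $\gamma\in\bb Q_p(\zeta)$
with $\ord\gamma=1/(p-1)$ for which
\[
\theta(t):=\exp\sum_{i\geq0}\frac{(\gamma t)^{p^i}}{p^i}\in\bb Z_p[[\gamma t]]
\]
has the following property. If $t^q=t$, with residue class
$\bar t\in\bb F_q$, then
\begin{equation}\label{E:split}
\theta(t)\theta(t^p)\cdots\theta(t^{q/p})=\zeta^{\Tr_{\bb F_q/\bb F_p}(\bar t)}.
\end{equation}
We have $\theta(t)=\exp(H(t)-H(t^p))$, where
\[
H(t):=\sum_{l\geq0}\gamma_lt^{p^l},\qquad
\gamma_l:=\sum_{i\leq l}\frac{\gamma^{p^i}}{p^i}
=-\sum_{i>l}\frac{\gamma^{p^i}}{p^i}.
\]
The term $i=l+1$ dominates the last sum, and $|p\gamma|=|\gamma|^p$. Hence
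$|p^l\gamma_l/\gamma|\leq|\gamma^p|^{p^l-1}$, and so
\begin{equation}\label{E:u}
u(t):=\gamma^{-1}\frac{dH}{dt}\in1+\gamma^pt\,\bb Z_p[\zeta][[\gamma^pt]].
\end{equation}

\subsection{Connection and Frobenius}

Choose $\Omega\supset\bb Q_p(\zeta)$ and $\varpi\in\Omega$ such that
\begin{equation}\label{E:varpi}
|\varpi|^{3p}<|\gamma|<|\varpi|^3,
\end{equation}
and put $\rho:=|\varpi|^{p-1}$. We denote the $p$-adic parameter of the
family by $a$. Giving $x$ weight one and $a$ weight two, we set
\[
X:=\varpi^px,\qquad Y:=\varpi^{2p}a,\qquad
R:=\Omega\langle Y\rangle\ \subset\ R':=\Omega\langle\varpi^2a\rangle.
\]
The substitution $a\mapsto a^p$ also maps $R$ to $R'$; it sends $Y$ to
$(\varpi^2a)^p$.

\begin{theorem}\label{T:crystal}
There are $2\times2$ matrices $\Gamma(a)$ over $R$ and $A(a)$ over $R'$,
acting on column vectors, with the following properties.
\begin{enumerate}
\item[(a)] The entries of $\gamma^{-1}\varpi^p\,\Gamma$ have norm at most
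$1$ in $R$, and its reduction is
$\left(\begin{smallmatrix}0&-Y/3\\1&0\end{smallmatrix}\right)$.
\item[(b)] $A\circ(\partial_a+\Gamma(a))
=(\partial_a+pa^{p-1}\Gamma(a^p))\circ A$.
\item[(c)] The entries of the first column of $A$ have norm at most $\rho$
in $R'$.
\item[(d)] If $q=p^s$ and $z=z^q$ lifts $\lambda\in\bb F_q$, then the matrix
$A(z^{q/p})\cdots A(z^p)A(z)$ has eigenvalues
$\pi_i(\lambda)^{s/\deg\lambda}$, $i=1,2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Relative Cohomology.} Let $h:=H(x^3)+H(ax)$, and consider the
commuting operators on $\Omega[[a,x]]$
\begin{align*}
D&:=e^{-h}\partial_xe^h=\partial_x+3\gamma x^2u(x^3)+\gamma a\,u(ax),\\
\nabla&:=e^{-h}\partial_ae^h=\partial_a+\gamma x\,u(ax).
\end{align*}
Define $D'$ and $\nabla'$ in the same way from $h':=h(a^p,x)$. Put
$B:=R\langle X\rangle$ and $B':=R'\langle X\rangle$. Since
$\gamma^px^3=(\gamma/\varpi^3)^pX^3$ and $\gamma^pax=(\gamma/\varpi^3)^pXY$,
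\eqref{E:u} and \eqref{E:varpi} show that $u(x^3)$ and $u(ax)$ lie in $B$
and reduce to $1$. So $D,\nabla$ act on $B$, and likewise $D',\nabla'$ act
on $B'$. The operator
\[
\gamma^{-1}\varpi^{2p}D=(\varpi^{3p}/\gamma)\,\partial_X+3X^2u(x^3)+Yu(ax)
\]
reduces to multiplication by $3X^2+Y$. By division with remainder and Lemma
\ref{L:lift}, the map
\[
R^2\oplus B\to B,\qquad
(g_0,g_1,g)\mapsto g_0+g_1X+\gamma^{-1}\varpi^{2p}Dg
\]
is an isometric isomorphism. Thus $B/DB=R^2$, with basis $1,X$. The
projection $B\to R^2$ has norm at most $1$, and its reduction takes the
remainder modulo $3X^2+Y$. The same argument gives $B'/D'B'=R'^2$, again
with a projection of norm at most $1$.

On $B/DB$ the operator $\nabla$ induces $\partial_a+\Gamma$, where the
columns of $\Gamma$ are the classes of $\gamma x\,u(ax)$ and
$\gamma x\,u(ax)X$. After multiplication by $\gamma^{-1}\varpi^p$, these
elements reduce to $X$ and $X^2\equiv-Y/3$. This proves (a). Substituting
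$a^p$ for $a$, we see that $\nabla'=\partial_a+pa^{p-1}\gamma x\,u(a^px)$
induces $\partial_a+pa^{p-1}\Gamma(a^p)$ on $B'/D'B'$.

\head{Frobenius.} Let
\[
F(a,x):=\theta(x^3)\theta(ax)=\exp\bigl(h(a,x)-h(a^p,x^p)\bigr).
\]
As $|\gamma|<|\varpi|^3$, this series has norm $1$ in the ring
$R'\langle\varpi x\rangle$, which contains $B$. We therefore have $R$-linear
maps from $B$ to $B'$,
\[
\alpha:=C_x\circ F=e^{-h'}C_x\,e^h,\qquad
\alpha_0:=\psi_x\circ F=e^{-h'}\psi_x\,e^h.
\]
By \eqref{E:cartier}, $\alpha D=pD'\alpha_0$. So $\alpha$ induces an
$R$-linear map $R^2\to R'^2$, and we let $A$ be its matrix. Since $C_x$
commutes with $\partial_a$, we have $\alpha\nabla=\nabla'\alpha$, which is
(b). The first column of $A$ is the class of $C_x(F)$, and
$C_x:R'\langle\varpi x\rangle\to B'$ has norm $\rho$. This gives (c).

\head{Fibres.} Setting $a=z$ turns $D,D',\alpha,\alpha_0$ into operators
$D_z,D_{z^p},\alpha_z,\alpha_{0,z}$ on $\Omega(z)\langle X\rangle$. The
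division argument above, now with divisor $3X^2$, shows that $D_z$ is an
isomorphism onto a closed subspace whose quotient has basis $1,X$. The map
that $\alpha_z$ induces from the cokernel of $D_z$ to that of $D_{z^p}$ has
matrix $A(z)$. Put
$\alpha^{(s)}:=\alpha_{z^{q/p}}\cdots\alpha_{z^p}\alpha_z$, and define
$\alpha_0^{(s)}$ similarly. Then $\alpha^{(s)}D_z=qD_z\alpha_0^{(s)}$, so
\[
\Tr\bigl(A(z^{q/p})\cdots A(z)\bigr)
=\Tr\alpha^{(s)}-q\Tr\alpha_0^{(s)}=-S(\lambda,q),
\]
the last equality by Lemma \ref{L:trace} and \eqref{E:split}. Replacing $q$
by $q^m$ gives the trace of the $m$-th power of this matrix, and (d)
follows.
\end{proof}

%%% --------------------------------------------------------------------
\section{The Newton Polygon}\label{S:NP}

Let $v,w$ be the standard basis of $R^2$, and let $\cS:=\Sym^k_R(R^2)$, with
the maximum norm in the basis $e_j:=v^{k-j}w^j$, $0\leq j\leq k$. By the
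Leibniz rule, $\partial_a+\Gamma$ extends to an operator
$\nabla=\partial_a+\Gamma_k$ on $\cS$. Theorem \ref{T:crystal}(b) then holds
for $\Gamma_k$ and $A_k:=\Sym^kA$. Following Robba \cite{Robba}, consider
the completely continuous endomorphisms of $\cS$
\[
\beta:=C_a\circ A_k,\qquad\beta_0:=\psi_a\circ A_k.
\]
Applying $C_a$ to Theorem \ref{T:crystal}(b) and using \eqref{E:cartier}
gives
\begin{equation}\label{E:commute}
\beta\nabla=p\nabla\beta_0.
\end{equation}
By Lemma \ref{L:trace} and Theorem \ref{T:crystal}(d),
\[
p^s\Tr\beta_0^s-\Tr\beta^s=\sum_{\lambda\in\bb F_{p^s}}\sum_{i=0}^k
\bigl(\pi_1(\lambda)^i\pi_2(\lambda)^{k-i}\bigr)^{s/\deg\lambda}.
\]
The right-hand side is the coefficient of $T^s/s$ in $\log M_k(T)$, so
\begin{equation}\label{E:ratio}
M_k(T)=\frac{\det(1-T\beta)}{\det(1-pT\beta_0)}.
\end{equation}

\begin{theorem}\label{T:divides}
Let $k<p$. There is an $\Omega$-linear map $\mathsf r:\cS\to Re_0$ of norm
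at most $1$ such that
\[
\Delta(T):=\det(1-T\,\mathsf r\beta\mid Re_0)
\]
is the product of $M_k(T)$ and an entire function.
\end{theorem}

\begin{proof}
The operator $\gamma^{-1}\varpi^p\partial_a=(\varpi^{3p}/\gamma)\partial_Y$
reduces to zero. By Theorem \ref{T:crystal}(a), the reduction of
$\gamma^{-1}\varpi^p\nabla$ is therefore linear over the polynomials in $Y$,
and is given by
\[
e_j\mapsto(k-j)e_{j+1}-\tfrac13jYe_{j-1}.
\]
For $0\leq j<k$ the integer $k-j$ is prime to $p$. So $e_0$ and the images
of $e_0,\dots,e_{k-1}$ form a triangular basis of the reduction of $\cS$. By
Lemma \ref{L:lift}, the map
\[
Re_0\oplus\bigoplus_{j<k}Re_j\to\cS,\qquad
(\xi,g)\mapsto\xi+\gamma^{-1}\varpi^p\nabla g
\]
is an isometric isomorphism. Its inverse provides continuous linear maps
$\mathsf r:\cS\to Re_0$ and $\mathsf b:\cS\to\cS$ with
$\mathsf r+\nabla\mathsf b=\mathrm{id}$ and $|\mathsf r|\leq1$.

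On $Re_0\oplus\cS$ define
\[
\mu(\xi,g):=\xi+\nabla g,\qquad
\widehat\beta(\xi,g):=(\mathsf r\beta\xi,\ \mathsf b\beta\xi+p\beta_0g).
\]
Then $\mu$ is a continuous surjection onto $\cS$, the endomorphism
$\widehat\beta$ is completely continuous, and $\mu\widehat\beta=\beta\mu$ by
\eqref{E:commute}. Compute $\det(1-T\widehat\beta)$ from each of the two
stable subspaces $0\oplus\cS$ and $\ker\mu$:
\[
\Delta(T)\det(1-pT\beta_0)=\det(1-T\beta)\det(1-T\widehat\beta\mid\ker\mu).
\]
By \eqref{E:ratio}, $\Delta(T)=M_k(T)\det(1-T\widehat\beta\mid\ker\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(4)]
The vectors $Y^ne_0$, $n\geq0$, are an orthonormal basis of $Re_0$, and
\[
\beta(Y^ne_0)=C_a\bigl(Y^n(Av)^k\bigr).
\]
In $R'$ the element $Y^n$ has norm $\rho^{2n}$, and the coordinates of
$(Av)^k$ have norm at most $\rho^k$ by Theorem \ref{T:crystal}(c). The map
$C_a:R'\to R$ has norm $\rho^2$. Hence
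\[
|\mathsf r\beta(Y^ne_0)|\leq\rho^{\,k+2n+2}.
\]
An $m\times m$ minor involves $m$ distinct columns, and
$\sum_{n=0}^{m-1}(k+2n+2)=m^2+(k+1)m$. So the $m$-th coefficient of $\Delta$
has order at least
\[
\varphi(m):=\bigl(m^2+(k+1)m\bigr)(p-1)\ord\varpi.
\]
As $\varphi$ is convex, the Newton polygon of $\Delta$ lies on or above its
graph. In other words, a product of $m$ reciprocal zeros of $\Delta$, none
repeated beyond its multiplicity, has order at least $\varphi(m)$.

By \S\ref{S:FE}, $M_k$ is a polynomial. By Theorem \ref{T:divides}, its
reciprocal roots occur among those of $\Delta$ with at least the same
multiplicities. Therefore $\ord c_m\geq\varphi(m)$. Finally, $c_m$ does not
depend on $\Omega$ or $\varpi$, and \eqref{E:varpi} allows
$(p-1)\ord\varpi$ to be arbitrarily close to $1/3$.
\end{proof}

%%% --------------------------------------------------------------------
\end{document}
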